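\documentclass[11pt,a4paper]{article}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\DeclareMathOperator{\inter}{int}

\begin{document}

\title{Coloring intersection hypergraphs of pseudo-disks\\ via disjoint curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Keszegh's theorem that four colors suffice to properly color the intersection hypergraph of two families of pseudo-disks. We replace each family by pairwise disjoint curves, keeping the intersections between the two families, and read off a planar graph from the curves. The curves are the non-crossing connectors of Kratochv\'il and Ueckerdt, whose existence we prove in full. The argument also gives the theorem of Raman and Ray that planar supports exist for non-piercing regions.
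\end{abstract}

\section{Introduction}

Colorings of geometric hypergraphs arise in frequency assignment and in the decomposition of multiple coverings; see the survey \cite{survey}. Many results of this area about disks, homothets and pseudo-disks are special cases of one theorem of Keszegh \cite{keszegh}. Our aim is to give an elementary proof of that theorem. We begin with the definitions.

\begin{defi}
A \textbf{Jordan region} is a simple closed curve in the plane together with its inside. Jordan regions form a family of \textbf{pseudo-disks} if no two of their boundaries have more than two common points.
\end{defi}

We do not assume smoothness or general position. In particular, boundaries may touch.

\begin{defi}
For families of regions $\B$ and $\F$ and for $F\in\F$, let $H_F=\{B\in\B: B\cap F\neq\emptyset\}$. The \textbf{intersection hypergraph} $\I(\B,\F)$ has vertex set $\B$, and its hyperedges are the sets $H_F$ with at least two elements. A coloring of $\B$ is \textbf{proper} if no hyperedge is monochromatic. A \textbf{planar support} is a planar graph on $\B$ in which every hyperedge induces a connected subgraph.
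\end{defi}

\subsection{Results about pseudo-disks}

Colorings of points with respect to disks, and of disks with respect to points, were studied by Even et al.\ \cite{even} and by Smorodinsky \cite{smorodinsky}. Keller and Smorodinsky \cite{ks} showed that six colors suffice for disks with respect to disks. Keszegh obtained the optimal bound in the following general form, where no relation between $\B$ and $\F$ is required.

\begin{thm}[\cite{keszegh}]\label{thm:main}
If $\B$ is a finite family of pseudo-disks and $\F$ is any family of pseudo-disks, then $\I(\B,\F)$ has a proper coloring with $4$ colors.
\end{thm}

His proof reduces the statement to the Four Color Theorem. It uses the sweeping theorem of Snoeyink and Hershberger \cite{sweep}, a shrinking lemma of Pinchasi \cite{pinchasi}, a parity lemma of Buzaglo et al.\ \cite{buzaglo} and the Hanani--Tutte theorem, together with a redrawing operation and an induction on three parameters.

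We use none of these tools, and we never have to maintain the pseudo-disk property while redrawing individual regions. Instead we prove the following statement, from which Theorem~\ref{thm:main} follows by contracting cycles in a plane graph. By a \textbf{polygon} we always mean a simple closed polygonal curve, without its inside.

\begin{thm}\label{thm:curves}
Let $\B$ and $\F$ be finite families of pseudo-disks. There are pairwise disjoint polygons $C_B$ $(B\in\B)$ and pairwise disjoint polygons $D_F$ $(F\in\F)$ such that $C_B$ meets $D_F$ if and only if $B$ meets $F$.
\end{thm}

The closest earlier work is that of Kratochv\'il and Ueckerdt \cite{ku}. They showed that disjoint finite point sets, one in each member of a family of pseudo-disks, can be connected by disjoint curves that stay in their own pseudo-disks. Lemma~\ref{lem:connect} below is a version of their theorem, and its proof follows their strategy. Our contribution is the observation that applying it to $\B$ and to $\F$ separately gives Theorem~\ref{thm:curves}, and hence Theorem~\ref{thm:main}. We are not aware of an earlier use of this connection.

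\subsection{Results about non-piercing regions}

Theorem~\ref{thm:main} was later generalized by Raman and Ray \cite{rr}.

\begin{defi}
A \textbf{region with holes} is obtained from a Jordan region by removing the interiors of finitely many (possibly zero) pairwise disjoint Jordan regions lying in its interior. A family of such regions is \textbf{non-piercing} if for any two members $R,R'$ the set $\partial R\cap\partial R'$ is finite and $R\setminus R'$ is path-connected or empty.
\end{defi}

\begin{thm}[\cite{rr}]\label{thm:np}
If $\B$ and $\F$ are finite non-piercing families, then $\I(\B,\F)$ has a planar support.
\end{thm}

Raman and Ray work in general position and simplify the arrangement cell by cell. Raman and Singh \cite{rs} developed a graph-theoretic version of this method, which extends to other surfaces. They pass to cross-free systems of subgraphs, introduce a vertex bypassing operation, and construct primal and dual supports on the way to the intersection support. In our approach the primal and dual cases need no separate treatment, and Theorem~\ref{thm:np} takes one additional paragraph.

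\smallskip
Sections~\ref{sec:curves} and~\ref{sec:coloring} contain the whole proof of Theorem~\ref{thm:main}. Apart from basic plane topology, it relies only on the Four Color Theorem \cite{ah}: the vertices of every planar graph can be properly colored with four colors. Section~\ref{sec:cons} derives Theorem~\ref{thm:np} and other consequences, and Section~\ref{sec:disc} has closing remarks.

\section{Disjoint curves in a family of pseudo-disks}\label{sec:curves}

By the Jordan curve theorem, the complement of a simple closed curve has two components, its \emph{sides}, and the curve is the boundary of both. In particular, a Jordan region is the closure of its interior, and both its interior and its complement are connected.

The first lemma is a variant of \cite[Lemma 3.1]{ku}.

\begin{lemma}\label{lem:side}
Let $R$ and $R'$ be two members of a family of pseudo-disks and let $X=\inter R'$. Let $C\subset\inter R$ be a polygon and let $c$ be a component of $C\cap X$. Then there is a simple closed curve $J$ such that $J\cap X=c$ and all of $X\setminus\inter R$ lies on one side of $J$.
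\end{lemma}

\begin{proof}
If the closure of $c$ is $C$, let $J=C$. Otherwise $c$ is an open arc with two distinct ends in $\partial R'\cap\inter R$. These ends cut $\partial R'$ into two arcs. If one of these arcs leaves $R$, then it contains two points of $\partial R$. As $|\partial R\cap\partial R'|\le2$, at least one of the arcs, say $\alpha$, stays in $R$. Let $J=c\cup\alpha$.

In both cases $J\cap X=c$ and $J\subset R$. The complement of $R$ is connected and unbounded, so it is outside $J$. Hence the inside of $J$ is contained in $\inter R$, and so is $c$. Thus every point of $X\setminus\inter R$ is outside $J$.
\end{proof}

The second lemma is essentially \cite[Theorem 1]{ku}. As in that paper, we insert last a region that is not covered by the others, and push the earlier curves out of its way. We organize the rerouting by a minimal choice, and we allow touching boundaries.

\begin{lemma}\label{lem:connect}
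Let $R_1,\dots,R_n$ be a family of pseudo-disks and let $P_i\subset\inter R_i$ be pairwise disjoint finite sets. Then there are pairwise disjoint polygons $C_1,\dots,C_n$ with $P_i\subset C_i\subset\inter R_i$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. The boundary of $R_1\cup\dots\cup R_n$ is infinite, and only finitely many points lie on two of the curves $\partial R_i$. So some point of this boundary belongs to just one region, say $R_n$. Near it we find a point $o$ of $X=\inter R_n$ that lies in no other region. Take $C_1,\dots,C_{n-1}$ by induction, and let $C_n\subset X$ be a tiny triangle through $o$.

We add the points of $P_n$ to $C_n$ one at a time. Let $Q$ consist of $o$ and the points added so far. Call $(C_1,\dots,C_n)$ a \emph{system} if it satisfies the conclusion of the lemma for $P_1,\dots,P_{n-1},Q$, and call the points of these sets \emph{marked}. Given a system and a point $p\in P_n\setminus Q$, we have to find a system with $p\in C_n$.

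As $p$ is not marked, after a small detour no polygon passes through $p$. A \emph{route} is a simple polygonal path in $X$ from a point of $C_n$ to $p$ that is in general position: it avoids the marked points and the corners of the polygons, and after its start it meets the polygons only in finitely many proper crossings. Routes exist because $X$ is open and connected. Choose a system avoiding $p$ and a route $\gamma$ for it so that $\gamma$ has as few points on the polygons as possible. Let $x\in C_j$ be the last of these points, and let $\tau$ be the part of $\gamma$ from $x$ to $p$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.15]
\draw[thick] (0,1)--(0,-0.6)--(1.4,-0.6)--(1.4,1);
\node[right] at (1.4,0.95) {$c$};
\draw[dashed] (-1.1,0.3)--(-0.18,0.3)--(-0.18,-0.78)--(1.58,-0.78)--(1.58,0.3)--(2.9,0.3);
\draw[dotted] (-0.18,0.3)--(1.58,0.3);
\node[above] at (-0.8,0.3) {$\gamma$};
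\fill (0,0.3) circle (1.2pt) node[above right] {$y$};
\fill (1.4,0.3) circle (1.2pt) node[above left] {$x$};
\fill (2.25,0.3) circle (1.2pt) node[above] {$q$};
\fill (2.9,0.3) circle (1.2pt) node[above] {$p$};
\node at (0.8,-1.3) {(a)};
\begin{scope}[xshift=6.2cm]
\draw[thick] (0,1)--(0,0.32)--(2.3,0.32)--(2.3,-0.12)--(0,-0.12)--(0,-0.8);
\node[right] at (0,0.9) {$C_j$};
\draw[dashed] (-1.3,0.1)--(1.8,0.1);
\node[above] at (-1,0.1) {$\gamma$};
\fill (0,0.1) circle (1.2pt) node[below left] {$x$};
\fill (1.8,0.1) circle (1.2pt) node[right] {$p$};
\node at (0.6,-1.3) {(b)};
\end{scope}
\end{tikzpicture}
\caption{Two ways to save a crossing: (a) the route follows $c$, (b) the polygon follows the route.}
\label{fig:moves}
\end{figure}

\begin{itemize}
\item Step 1: $\tau\subset\inter R_j$.

This is clear if $j=n$. Suppose that $j<n$ and that $\tau$ contains a point $q\notin\inter R_j$. Let $c$ be the component of $C_j\cap X$ through $x$, and let $J$ be given by Lemma~\ref{lem:side} for $R=R_j$ and $R'=R_n$. Then $o$ and $q$ are on the same side of $J$. The polygon $C_n\subset X$ contains $o$ and misses $J\cap X=c$, so the start of $\gamma$ is on this side too. Since $\gamma$ changes sides at $x$, it must cross $J$, and hence $c$, at another point $y$. By the choice of $x$, the point $y$ comes before $x$.

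Leave $\gamma$ just before $y$, run closely alongside $c$ to $x$, and rejoin $\gamma$ just after $x$, crossing $c$ once if necessary (Figure~\ref{fig:moves}(a)). We follow a compact arc of $c\subset X$, and the polygons are simple and disjoint, so the new part stays in $X$ and has no other point on the polygons. We have removed at least two crossings and added at most one. After erasing loops we get a route that contradicts minimality.

\item Step 2: pulling $C_j$ along $\tau$.

Replace a short piece of $C_j$ around $x$ by a thin finger that follows $\tau$ on one side, turns around $p$, and returns on the other side (Figure~\ref{fig:moves}(b)). The path $\tau$ lies in $\inter R_j$ and meets the polygons only in the unmarked point $x$. So if the finger is thin enough, we again have a system avoiding $p$, and the finger is disjoint from $\gamma$.

If $j<n$, then $\gamma$ is a route for the new system with one crossing fewer, contradicting minimality. Hence $j=n$. Letting the tip of the finger pass through $p$, instead of around it, gives a system with $p\in C_n$.\qedhere
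\end{itemize}
\end{proof}

\section{Proper coloring with four colors}\label{sec:coloring}

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
Suppose first that whenever $B\in\B$ and $F\in\F$ meet, their interiors meet. For every such pair pick a point $p_{BF}\in\inter B\cap\inter F$, all these points being distinct. Apply Lemma~\ref{lem:connect} to $\B$, assigning each $p_{BF}$ to $B$, to get disjoint polygons $C_B\subset B$. Apply it to $\F$, assigning each $p_{BF}$ to $F$, to get disjoint polygons $D_F\subset F$. If $B$ meets $F$, then $p_{BF}\in C_B\cap D_F$. Otherwise $C_B\cap D_F\subset B\cap F=\emptyset$.

The general case reduces to this one. Let $\delta>0$ be smaller than the distance between any disjoint $B\in\B$ and $F\in\F$. Choose a common point of each pair $B,F$ that meets, and surround the distinct chosen points by disjoint open disks of diameter less than $\delta$. In the disk of the pair $B,F$ pick $p_{BF}\in\inter B$ and $q_{BF}\in\inter F$, all these points being distinct. There is a homeomorphism $h$ of the plane that is the identity outside the disks and takes every $q_{BF}$ to $p_{BF}$: slide the points one at a time, within their disks, along arcs avoiding the other points. The regions $h(F)$ form a family of pseudo-disks. If $B$ meets $F$, then $p_{BF}\in\inter B\cap\inter h(F)$. Otherwise $B$ misses $h(F)$, because $h$ moves every point by less than $\delta$. So the first case applies to $\B$ and $h(\F)$.
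\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Keeping one member of $\F$ for each hyperedge, we may assume that $\F$ is finite. Take the polygons of Theorem~\ref{thm:curves}. A \emph{link} is an arc of some $D_F$ whose ends lie on two different polygons $C_B$ and $C_{B'}$, and which is otherwise disjoint from all the polygons of $\B$. Let $G$ be the graph on $\B$ in which $B$ and $B'$ are adjacent if a link joins $C_B$ to $C_{B'}$.

Since the polygons $D_F$ are disjoint, two links can share only endpoints. Thus the links and the polygons $C_B$ form a finite plane graph, in which the $C_B$ are disjoint cycles. Contracting each of these cycles to a vertex and merging parallel edges gives $G$. Hence $G$ is planar.

Now walk once around $D_F$. We visit exactly the polygons $C_B$ with $B\in H_F$, and we pass from one to a different one only along a link. So $H_F$ induces a connected subgraph of $G$, that is, $G$ is a planar support. In particular, every hyperedge contains an edge of $G$, and a proper $4$-coloring of $G$ is a proper coloring of $\I(\B,\F)$.
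\end{proof}

\section{Consequences}\label{sec:cons}

We first extend the argument to non-piercing regions.

\begin{proof}[Proof of Theorem~\ref{thm:np}]
By the Jordan--Schoenflies theorem, a region with holes is the closure of its connected interior, and each of its boundary points is the end of an arc that otherwise lies in its complement. Outside Lemma~\ref{lem:side}, our construction of a planar support used only that the regions are compact closures of connected open sets, and that two boundaries in the same family have finitely many common points. So it is enough to prove Lemma~\ref{lem:side} for non-piercing $R$ and $R'$.

If the closure of $c$ is $C$, let $J=C$. Otherwise, from each end of $c$ a short arc in $R\setminus X$ leads into $R\setminus R'$. The latter set is path-connected, so the two ends are joined by an arc $\alpha\subset R\setminus X$. Let $J=c\cup\alpha$. In both cases $J\subset R$ and $J\cap X=c$. The connected set $R'\setminus R$ misses $J$, so it lies on one side of $J$. A point of $X\setminus\inter R$ is not on $J$ and is a limit of points of $R'\setminus R$, so it lies on the same side.
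\end{proof}

We also recover two further results of \cite{keszegh}. The \emph{Delaunay-graph} consists of the hyperedges of size two. A coloring is \emph{conflict-free} if in every hyperedge some color occurs exactly once.

\begin{corollary}[\cite{keszegh}]
Under the assumptions of Theorem~\ref{thm:main}, the Delaunay-graph of $\I(\B,\F)$ is planar, and $\I(\B,\F)$ has a conflict-free coloring with $O(\log|\B|)$ colors.
\end{corollary}

\begin{proof}
The Delaunay-graph is a subgraph of the planar support $G$. For the second claim we use the method of \cite{even,smorodinsky}. In round $s$, apply Theorem~\ref{thm:main} to the remaining members of $\B$, give the final color $s$ to a largest color class, and remove this class. There are $O(\log|\B|)$ rounds. If the largest final color $s$ in some $H_F$ occurred more than once, then $F$ would define a monochromatic hyperedge in round $s$.
\end{proof}

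\section{Discussion}\label{sec:disc}

The use of the Four Color Theorem cannot be avoided. Given a plane graph, take small disks around its vertices for $\B$, and disjoint thin regions along its edges for $\F$. Then $\I(\B,\F)$ is the given graph. Taking $K_4$ shows that four colors may be needed.

Theorem~\ref{thm:curves} also identifies the bipartite intersection graphs of two finite families of pseudo-disks: they are exactly the bipartite string graphs, that is, the bipartite intersection graphs of arcs in the plane. In one direction, cut each polygon open while keeping a common point of every intersecting pair. In the other, take a representation by polygonal arcs and thicken them slightly. Each class of the bipartition then becomes a family of disjoint Jordan regions. Thus any question about these intersection hypergraphs can be studied with both families pairwise disjoint.

Finally, we have proved existence only. We have not bounded the number of corners created by the fingers, so we make no claim about running time. Raman and Ray \cite{rr} construct a planar support in time polynomial in the size of the arrangement.

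\end{document}
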